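\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\Cadd}{\mathrm{C}_0^{\mathrm{add}}}
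\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{The Plotkin Bound for Linear Zero-Error Capacity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zero-error capacity of Hamming-type adversarial channels is studied over a
fixed alphabet. Linear codes, and more generally additive codes, are shown to obey
the asymptotic Plotkin bound however many times the channel is used. In particular,
if an adversary may flip a fraction $p>1/4$ of the $s$ bits sent in each use, then a
linear code carries only $O(\log s)$ bits per use. The Lov\'asz bound and the
fractional Haemers bounds over all fields are linear in $s$ for every $p<1/2$. The
exact error fraction at which the linear zero-error rate vanishes is thereby
determined for every finite field. The key tool is a local lemma for finite abelian
groups that does not require a bounded dependency degree. The bound is extended to
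multiple adversaries, to networks, and to other channels with an additive structure.
\end{abstract}

\section{Introduction}

In this paper, we determine how much adversarial noise a linear code can withstand at
a positive rate when a channel is used arbitrarily many times, and the adversary has
a separate budget in each use. To do so, we develop a method for bounding the linear
zero-error capacity that is neither semidefinite nor polynomial.

Ravagnani and Kschischang~\cite{RK} describe adversarial channels and networks by
fan-out sets, and obtain cut-set bounds from bounds for Hamming-type channels. For
one adversary and one channel use, every bound of classical coding theory can be
ported in this way. For several adversaries, or for the zero-error capacity, they
obtain a Singleton-type bound, which is tight over large alphabets. They also observe
that other classical bounds do not simply add up, since capacity is superadditive.
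Adversaries restricted to some of the network edges were studied further
in~\cite{BKR,HKKR}.

Over a fixed alphabet, even a single Hamming-type channel is poorly understood.
Suppose that $s$ bits are sent in each use and that $ps$ of them can be flipped. By
the Plotkin bound~\cite{Plo}, the number of messages that can be sent in one use is
bounded independently of $s$ if $p>1/4$. The zero-error capacity of
Shannon~\cite{Sha} is usually bounded via the theta function of
Lov\'asz~\cite{Lov}, or via the rank bound of Haemers~\cite{Hae} and its fractional
version~\cite{BC}; see~\cite{Li} for recent variants. The Lov\'asz and Haemers bounds
do not detect the threshold $1/4$, as they allow a positive rate for all $p<1/2$
(Proposition~\ref{known}).

Schrijver's refinement of the theta function~\cite{Sch} does detect the threshold,
but it is not multiplicative. Families of vectors that are far apart in at least one
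of $n$ blocks arose in the work of Balister et al.\ on Ramsey numbers~\cite{Bal}.
Narang and Tang~\cite{NT} then bounded the Schrijver number of an $n$-fold product.
For $p>1/4$ their result gives $O(\log n)$ bits per use, which yields no bound on the
capacity, where $n \to \infty$.

Linear zero-error codes were considered by Calderbank et al.~\cite{CFGLS} and by
Guruswami and Riazanov~\cite{GR}. Their bound concerns codes that are linear over a
field whose elements are the channel inputs. For codes that are linear over the symbol
alphabet, as is usual in coding theory, the same degree argument gives nothing below
the Singleton bound in the binary case (Remark~\ref{degree}).

Our main result, Theorem~\ref{main}, shows that a binary linear code carries at most
\[
9\,(2p-1/2)^{-2}\ln(16s)
\]
bits per use when $1/4<p<1/2$, \emph{for every number of uses}. It holds in similar
form for additive codes over any finite abelian group. To our knowledge, no bound
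sublinear in $s$ was known.

Section~\ref{secprel} fixes the notation and evaluates the earlier bounds. The heart
of the paper is Section~\ref{seclll}, where we prove a local lemma for events defined
on a finite abelian group. In Section~\ref{secsub} we show that every additive code
has a subcode of small index to which this lemma can be applied.

These tools are combined in Section~\ref{secham}. There we prove the main result,
deduce the asymptotic Plotkin bound for any number of adversaries, and determine when
the linear zero-error rate is positive. In Section~\ref{secnet} the bound is ported
to networks.

Section~\ref{secother} treats two further classes of channels. For one of them we
obtain a version of the theorem of Narang and Tang for linear codes with no dependence
on the number of uses. Open problems are discussed in Section~\ref{secconcl}. We
stress that our proofs use additivity in an essential way. Whether non-linear
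zero-error codes obey the Plotkin bound is not settled here.

\section{Adversarial Channels and Additive Codes}\label{secprel}

In this section we recall the channel model, examine what the known bounds give for
it, and collect some facts on characters.

\subsection{Channels, Codes, Capacity}

\begin{notation}
Throughout the paper, $\mA$ is an abelian group of order $q \ge 2$, and
$\tau:=1-1/q$. We write $\log$ for the logarithm in base $2$, and entropies are in
bits. We let $[n]:=\{1,\dots,n\}$ and $z_+:=\max\{z,0\}$. The Hamming weight and
distance are $\wt$ and $\dH$. The blocks of a word $x$ are denoted by
$x^1,\dots,x^n$.
\end{notation}

A channel assigns to each input a non-empty set of possible outputs. A code is
\textbf{good} if distinct codewords have disjoint output sets. We denote by
$\HH_{t,e}$ the channel with inputs in $\mA^s$ in which the adversary can change up to
$t$ symbols and erase up to $e$ symbols~\cite[Section~4]{RK}. Two inputs have a common
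output exactly when their distance is at most $2t+e$.

\begin{definition}
A code $\mC \subseteq (\mA^s)^n$ is \textbf{additive} if it is a subgroup. The
\textbf{additive zero-error capacity} $\Cadd(\HH_{t,e})$ is the supremum of
$\frac1n\log_q|\mC|$ over all $n \ge 1$ and all additive codes $\mC$ that are good for
$n$ uses of $\HH_{t,e}$.
\end{definition}

Codes that are linear over $\mA=\F_q$, or over a subfield, are additive. An additive
code is good if and only if every non-zero codeword has \emph{at least one} block of
weight at least $2t+e+1$. Nothing is required of the other blocks, and this allows
additive codes to exceed the one-shot capacity.

\begin{example}
Let $\mA=\F_2$, $s=4$, $t=1$ and $e=0$. The one-shot capacity is $1$. The words of
weight at least $3$ are four independent vectors together with their sum, and so are
the fifth roots of unity in $\F_{16}$. Identify $\F_2^4$ with $\F_{16}$ so that these
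two sets correspond, and let $\omega \in \F_{16}$ have order $3$. For $x \ne 0$, one of
$x,\omega x,\omega^2x$ is a fifth root of unity. Therefore
$\{(x,\omega x,\omega^2x) : x \in \F_{16}\}$ is good, and $\Cadd(\HH_{1,0}) \ge 4/3$.
This is the colouring of Greenwood and Gleason~\cite{GG}.
\end{example}

\subsection{Known Upper Bounds}

The following result is included only for comparison, and is proved in
Appendix~\ref{app}. For $p=1/4$, the exponential growth of the theta function was
observed by Samorodnitsky; see~\cite{NT}.

\begin{proposition}\label{known}
Fix $0<p<1/2$, and let $t=\lfloor ps \rfloor$. Let $\mG$ be the graph on $\F_2^s$ in
which distinct words are adjacent if their distance is at most $2t$.
\begin{enumerate}
\item Over every field, the fractional Haemers bound of $\mG$ is at least
$2^{s-1}/\sum_{i \le t}\binom si$.
\item There is $c=c(p)>0$ such that $\vartheta(\mG) \ge 2^{cs}$ for all large $s$.
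\end{enumerate}
\end{proposition}

\begin{remark}\label{degree}
To bound binary linear codes by a degree argument, one takes a polynomial over $\F_2$
that vanishes on all words of weight larger than $2t$ but not at $0$. The resulting
bound on the rate is its degree. These words form a ball of radius $s-2t-1$, so the
degree is at least $s-2t$, which is the Singleton bound.
\end{remark}

\subsection{Characters}

\begin{notation}\label{notchar}
Let $G$ be a finite abelian group, and let $\Gamma$ be its character group, written
additively. The letters $U,V,W,Y$ denote subgroups of $\Gamma$. The \textbf{size} of a
finite group $U$ is $\sz U:=\log|U|$. For $x \in G$ we let
$x_U:=(\chi(x))_{\chi \in U}$. We denote by $X$ a uniformly distributed element of
$G$.
\end{notation}

If $G$ is a binary linear code, then $\Gamma$ is the space of linear forms on $G$,
size is dimension, and $x_U$ lists the values at $x$ of the forms in $U$.

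A function of $X_U$ is a linear combination of the characters in $U$, and conditional
expectation given $X_V$ is the orthogonal projection onto the span of the characters
in $V$. Hence, if $\varphi$ is a function of $X_U$, then
\begin{equation}\label{commute}
\E[\varphi \mid X_V]=\E[\varphi \mid X_{V \cap U}].
\end{equation}

The annihilator $U_0^\perp \subseteq G$ of a subgroup $U_0$ has index $|U_0|$, and its
character group is $\Gamma/U_0$. Write $\overline V:=(V+U_0)/U_0$. If
$U \supseteq U_0$, then $(V+U_0) \cap U=(V \cap U)+U_0$, and therefore
\begin{equation}\label{quot}
\sz{\overline V \cap \overline U}=\sz{V \cap U}-\sz{V \cap U_0}.
\end{equation}

\section{A Local Lemma for Abelian Groups}\label{seclll}

In this section we give conditions under which a family of unlikely events on a finite
abelian group can be avoided simultaneously.

\subsection{Method Description}

Suppose that $2t+e$ exceeds $\tau s$ by a margin proportional to $s$. After discarding
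a small part of a code, one can arrange that each block of a random codeword is
unlikely to have weight larger than $2t+e$. We wish to conclude that some non-zero
codeword has no such heavy block. The union bound fails because $n$ is unbounded. The
local lemma of Erd\H os and Lov\'asz~\cite{EL} does not apply either, since in a code
of low rate there is in general no sparse dependency graph.

We replace the bound on the dependency degree by a condition on \emph{random} sets of
blocks: a sparse random set of blocks should reveal little about any given family of
characters. From this we deduce that the inclusion--exclusion formula contains few
relevant terms. The terms are then estimated inductively, in the manner of cluster
expansions~\cite{SS}. The idea of controlling sums over a code by its behaviour on
random sets of coordinates also appears in~\cite{Sam}.

\begin{notation}\label{const}
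Fix a real number $\sigma \ge 1$, and let
\[
\gamma:=\frac1{8\sigma^2},\qquad \zeta:=\frac{1}{256\sigma^2},\qquad
\lambda:=\log(11\sigma^2),\qquad \varepsilon:=\frac1{4\sigma\lambda}.
\]
We work with subgroups $V_1,\dots,V_n \subseteq \Gamma$ of size at most $\sigma$, and
set $V_R:=\sum_{j \in R}V_j$ for $R \subseteq [n]$. We denote by $R(p)$ a random
subset of $[n]$ that contains each index independently with probability $p$.
\end{notation}

\subsection{Sparse Families of Subgroups}

\begin{definition}
The family $(V_j)$ is \textbf{sparse} if
$\E\,\sz{V_{R(2\gamma)} \cap U} \le \varepsilon\sz U$ for all $U$.
\end{definition}

Sparsity says that $V_R \cap U$ is small on average. Our first lemma shows that it is
also trivial with a probability that is not too small. We will use the inequality of
Harris~\cite{Har}: under a product measure, two decreasing events are non-negatively
correlated.

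\begin{lemma}\label{avoid}
If $(V_j)$ is sparse, then $\PP(V_{R(\gamma)} \cap U=0) \ge 2^{-\sz U/\sigma}$ for all
$U$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the case $U=0$ being clear. Let $U \ne 0$, and set
$W(R):=V_R \cap U$ and $f(p):=\E\sz{W(R(p))}$. Call $j$ pivotal for $R$ if
$W(R \cup \{j\}) \ne W(R \setminus \{j\})$. The sizes of these two groups then differ
by at least $1$. Differentiating, we find that $f'(p) \ge I(p)$, where $I(p)$ is the
expected number of pivotal indices for $R(p)$. By sparsity and the mean value theorem,
there is $p \in [\gamma,2\gamma]$ with $I(p) \le \varepsilon\sz U/\gamma$.

The random group $W:=W(R(p))$ is a function of the independent indicators
$\omega_1,\dots,\omega_n$ of $R(p)$. Let $h$ be the binary entropy function. By the
chain rule and independence,
\[
H(W)=\sum_j I(W;\omega_j \mid (\omega_i)_{i<j})
\le \sum_j I(W;\omega_j \mid (\omega_i)_{i \ne j})=h(p)\,I(p).
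\]
Since $h(p) \le h(2\gamma) \le 2\gamma\lambda$, we obtain
$H(W) \le 2\varepsilon\lambda\sz U=\sz U/(2\sigma)$. Moreover,
$\E\sz W \le \varepsilon\sz U$ and $\varepsilon<1/2$. Thus
$H(W)+\E\sz W/\sigma<\sz U/\sigma$, and so some value $W_0$ of $W$ satisfies
\begin{equation}\label{popular}
\log\frac1{\PP(W=W_0)}+\frac{\sz{W_0}}\sigma<\frac{\sz U}\sigma .
\end{equation}
In particular, $W_0$ is a proper subgroup of $U$.

The events $\{W(R) \subseteq W_0\}$ and $\{V_R \cap W_0=0\}$ are decreasing in $R$,
and together they imply $V_R \cap U=0$. For $R=R(\gamma)$ the first has probability at
least $\PP(W=W_0)$, because $\gamma \le p$. The second has probability at least
$2^{-\sz{W_0}/\sigma}$, by induction. The claim follows from Harris' inequality
and~\eqref{popular}.
\end{proof}

The next definition singles out the sets of blocks that will contribute to the
expansion.

\begin{definition}
A set $F \subseteq [n]$ is \textbf{essential} for $U$ if for every $j \in F$ there is
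$R \subseteq F \setminus \{j\}$ with $V_{R \cup \{j\}} \cap U \ne V_R \cap U$. In
particular, the empty set is essential.
\end{definition}

\begin{lemma}\label{count}
If $(V_j)$ is sparse, then for all $U$ we have
\[
\sum_{F \text{ essential for } U}(\gamma/2)^{|F|} \le 2^{\sz U/\sigma}.
\]
\end{lemma}

\begin{proof}
Let $R=R(\gamma)$. For an essential set $F$, consider the event
\[
E_F:=\{F \subseteq R\} \cap \{V_{R \setminus F} \cap (U+V_F)=0\}.
\]
The two conditions are independent, and $\sz{U+V_F} \le \sz U+\sigma|F|$. As
$V_{R \setminus F} \subseteq V_R$, Lemma~\ref{avoid} gives
$\PP(E_F) \ge (\gamma/2)^{|F|}\,2^{-\sz U/\sigma}$. It remains to show that the events
$E_F$ are pairwise disjoint.

Assume that $E_F$ holds, and let $R' \subseteq R$. If $u=v+w \in U$, with
$v \in V_{R' \cap F}$ and $w \in V_{R' \setminus F}$, then $w \in U+V_F$ and hence
$w=0$. Thus $V_{R'} \cap U=V_{R' \cap F} \cap U$. It follows that $F$ is exactly the
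set of all $j \in R$ whose addition to some subset $R'$ of $R$ changes
$V_{R'} \cap U$. Therefore $F$ is determined by $R$.
\end{proof}

\subsection{The Local Lemma}

\begin{definition}\label{defrare}
For $j \in [n]$, let $B_j$ be an event determined by $X_{V_j}$, and set
$B_F:=\bigcap_{j \in F}B_j$. The family $(B_j)$ is \textbf{rare} if for every $U$
there is a set $N_U \subseteq [n]$ with $|N_U| \le \sz U$ such that
\[
\PP(B_F \mid X_U=a) \le \zeta^{|F|}
\quad\text{for all $F \subseteq [n] \setminus N_U$ and all values $a$ of $X_U$.}
\]
\end{definition}

Rarity provides only upper bounds on probabilities, and by itself it does not prevent
the events from covering $G$. Together with sparsity, it does.

\begin{theorem}\label{lll}
If $(V_j)$ is sparse and $(B_j)$ is rare, then the probability that no $B_j$ occurs
is at least $(1-4\zeta)^n \ge 2^{-n/32}$.
\end{theorem}

\begin{proof}
For $S \subseteq [n]$, let $A_S$ be the event that no $B_j$ with $j \in S$ occurs, and
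let $Z(S):=\PP(A_S)$. We show by induction on $|S|$ that
\begin{equation}\label{hyp}
\PP(A_S \mid X_U=a) \le 4^{\sz U/\sigma}\,Z(S)\quad\text{for all $U$ and all values $a$.}
\end{equation}
This is clear for $S=\emptyset$. Assume that it holds for all proper subsets of $S$.

We first compare the values of $Z$. Rarity with $U=0$ gives $\PP(B_j) \le \zeta$. If
$j \in S_1 \subseteq S$, then~\eqref{hyp} for the set $S_1 \setminus \{j\}$ and the
group $V_j$ yields
$\PP(B_j \cap A_{S_1 \setminus \{j\}}) \le 4\zeta\,Z(S_1 \setminus \{j\})$. Hence
$Z(S_1) \ge (1-4\zeta)Z(S_1 \setminus \{j\})$, and by iteration
\begin{equation}\label{delete}
Z(S \setminus D) \le (1-4\zeta)^{-|D|}\,Z(S)\quad\text{for all $D \subseteq [n]$.}
\end{equation}

Now fix $U$ and $a$. Let $S':=S \setminus N_U$, and let $\varphi$ be the indicator
function of $\{X_U=a\}$ divided by its mean. Then
$\PP(A_S \mid X_U=a) \le \E[\varphi\,\one_{A_{S'}}]$. For $R,F \subseteq S'$ define
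\[
\varphi_R:=\E[\varphi \mid X_{V_R}],\qquad
\psi_F:=\sum_{R \subseteq F}(-1)^{|F \setminus R|}\varphi_R,
\qquad\text{so that}\quad \varphi_R=\sum_{F \subseteq R}\psi_F .
\]
By~\eqref{commute}, $\varphi_R$ depends on $R$ only through $V_R \cap U$. If $F$ is
not essential for $U$, then the terms of $\psi_F$ cancel in pairs $R$,
$R \cup \{j\}$ for some $j \in F$, and so $\psi_F=0$. The event $B_R$ is determined by
$X_{V_R}$. Using inclusion--exclusion twice, we obtain
\begin{align}
\E[\varphi\,\one_{A_{S'}}]
&=\sum_{R \subseteq S'}(-1)^{|R|}\,\E[\varphi_R\,\one_{B_R}]
=\sum_{F \subseteq S'}\E\Big[\psi_F\sum_{F \subseteq R \subseteq S'}(-1)^{|R|}\one_{B_R}\Big]
\nonumber\\
&=\sum_{\substack{F \subseteq S'\\ F\text{ essential}}}(-1)^{|F|}\,
\E\big[\psi_F\,\one_{B_F}\,\one_{A_{S' \setminus F}}\big].\label{expand}
\end{align}

We estimate the terms of~\eqref{expand}. The term with $F=\emptyset$ is $Z(S')$. Let
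$F \ne \emptyset$. Each $\varphi_R$ is a non-negative function of $X_U$ with mean $1$,
and $F \cap N_U=\emptyset$. Therefore $\E[\varphi_R\one_{B_F}] \le \zeta^{|F|}$, and
hence $\E[|\psi_F|\one_{B_F}] \le (2\zeta)^{|F|}$. The function $\psi_F\one_{B_F}$
depends only on $X_{V_F}$, where $\sz{V_F} \le \sigma|F|$, and $S' \setminus F$ is a
proper subset of $S$. By~\eqref{hyp} for the group $V_F$, followed by~\eqref{delete},
the term has absolute value at most
\[
(2\zeta)^{|F|}\,4^{|F|}\,Z(S' \setminus F)
\le (1-4\zeta)^{-|N_U|}\Big(\frac{8\zeta}{1-4\zeta}\Big)^{|F|}Z(S).
\]
The right-hand side also bounds the term with $F=\emptyset$. Now
$8\zeta/(1-4\zeta) \le 16\zeta=\gamma/2$. Furthermore $1-4\zeta \ge 2^{-8\zeta}$, so
that $(1-4\zeta)^{-|N_U|} \le 2^{\sz U/\sigma}$. Summing over $F$ by means of
Lemma~\ref{count} proves~\eqref{hyp} for $S$.

Finally, \eqref{delete} with $S=D=[n]$ gives
$Z([n]) \ge (1-4\zeta)^n \ge 2^{-8\zeta n} \ge 2^{-n/32}$.
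\end{proof}

\section{Passing to a Subcode}\label{secsub}

In this section we show that sparsity can always be achieved at a small cost, and we
provide a tool for verifying rarity. Conditioning on a little information in order to
remove correlations is a familiar device; see, e.g.,~\cite{RT}. We need a form of it
with no exceptional subgroups, and we obtain this from an extremal choice.

\subsection{Designs}

The following notion is a variant of the subspace designs of~\cite{GX}.

\begin{definition}
Let $\Lambda>0$. A finite family $(Y_i)$ of subgroups of $\Gamma$ is a
$\Lambda$-\textbf{design} if $\sum_i\sz{Y_i \cap U} \le \Lambda\sz U$ for all $U$.
\end{definition}

\begin{lemma}\label{subcode}
Let $(V_j)$ be as in Notation~\ref{const}, and let $(Y_i)$ satisfy
$\sum_i\sz{Y_i} \le \sigma n$. For all $\Lambda>0$ and $K \ge 0$ there is a subgroup
$G' \subseteq G$ with
\[
\sz G-\sz{G'} \le n\,(\lambda+\sigma/\Lambda+K)
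\]
such that, after all characters are restricted to $G'$, the following hold.
\begin{enumerate}
\item The family $(V_j)$ is sparse.
\item The family $(Y_i)$ is a $\Lambda$-design.
\item Each $V_j$ is trivial or has size at least $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_0$ maximize
\[
\Phi(U):=\frac1\varepsilon\,\E\sz{V_{R(2\gamma)} \cap U}
+\frac1\Lambda\sum_i\sz{Y_i \cap U}+K\,\big|\{j : V_j \subseteq U\}\big|-\sz U,
\]
and set $G':=U_0^\perp$. The first three terms are at most
$2\gamma\sigma n/\varepsilon=\lambda n$, $\sigma n/\Lambda$ and $Kn$, respectively.
Since $\Phi(U_0) \ge \Phi(0) \ge 0$, the bound on $\sz G-\sz{G'}=\sz{U_0}$ follows.

Each of these three terms is non-decreasing in $U$. By maximality, for
$U \supseteq U_0$ each of them exceeds its value at $U_0$ by at most
$\sz U-\sz{U_0}=\sz{\overline U}$. In view of~\eqref{quot}, this gives the first two
properties. The third follows by taking $U=U_0+V_j$.
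\end{proof}

\subsection{Conditioning in a Design}

The next inequality is the entropy form of the Brascamp--Lieb inequality for finite
abelian groups~\cite{Chr,BJ}. A connection between such inequalities and subspace
designs was exploited in~\cite{BCDZ}. A short proof is given in Appendix~\ref{app}.

\begin{lemma}\label{BL}
If $(Y_i)$ is a $\Lambda$-design, then every $G$-valued random variable $X'$ satisfies
\[
\sum_i\big(\sz{Y_i}-H(X'_{Y_i})\big) \le \Lambda\big(\sz G-H(X')\big).
\]
\end{lemma}

We will need a version that holds after conditioning on $X_U$.

\begin{lemma}\label{cond}
Let $(Y_i)$ be a $\Lambda$-design. Every $U$ is contained in a subgroup $U^*$ with the
following properties.
\begin{enumerate}
\item $\sum_i\sz{Y_i \cap U^*} \le 2\Lambda\sz U$.
\item Let $a$ be a value of $X_{U^*}$, and let $X'$ be uniform on a non-empty set
$E \subseteq \{x : x_{U^*}=a\}$. Then the numbers
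$D_i:=\sz{Y_i}-\sz{Y_i \cap U^*}-H(X'_{Y_i})$ are non-negative, and
\[
\sum_iD_i \le 2\Lambda\log\frac1{\PP(X \in E \mid X_{U^*}=a)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m(W):=\sum_i\sz{Y_i \cap W}$, and let $U^*$ maximize $m(W)-2\Lambda\sz W$ over
all $W \supseteq U$. Since $m(U^*) \le \Lambda\sz{U^*}$, we have
\[
-m(U^*) \ge m(U^*)-2\Lambda\sz{U^*} \ge m(U)-2\Lambda\sz U \ge -2\Lambda\sz U,
\]
which is the first property. By maximality and~\eqref{quot}, the images of the $Y_i$
in $\Gamma/U^*$ form a $2\Lambda$-design, and their sizes are
$\sz{Y_i}-\sz{Y_i \cap U^*}$. For a fixed $x_0 \in E$, the variable $X'-x_0$ takes its
values in $(U^*)^\perp$. Applying Lemma~\ref{BL} in this group gives the second
property.
\end{proof}

\section{Capacities of Hamming-Type Channels}\label{secham}

\subsection{Beyond the Plotkin Point}

We can now prove our main theorem. Blocks of unequal lengths are allowed, as this will
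be convenient for multiple adversaries.

\begin{theorem}\label{main}
Let $s \ge 1$ and $0 \le s_1,\dots,s_n \le s$ be integers, and let $0<\Delta \le 1/2$.
Let $\mC \subseteq \mA^{s_1} \times \cdots \times \mA^{s_n}$ be an additive code in
which every non-zero codeword $x$ has a block with $\wt(x^j) \ge \tau s_j+\Delta s$.
Then
\[
\log_q|\mC| \le \frac{9n}{\Delta^2}\,\ln(16s\log q).
\]
In particular, if $2t+e+1 \ge (\tau+\Delta)s$, then
$\Cadd(\HH_{t,e}) \le 9\Delta^{-2}\ln(16s\log q)$.
\end{theorem}

\begin{proof}
Let $G:=\mC$ and $\sigma:=s\log q$. Denote by $Y_{j,i}$ the group of characters of $G$
that depend only on the $i$-th symbol of the $j$-th block, and let
$V_j:=\sum_iY_{j,i}$. Then $\sz{Y_{j,i}} \le \log q$ and $\sz{V_j} \le \sigma$. Set
\[
\xi:=\Delta/2,\qquad \ell:=\ln(1/\zeta)=2\ln(16\sigma),\qquad \Lambda:=\xi^2s/\ell .
\]
Apply Lemma~\ref{subcode} with $K=0$, and work from now on in the resulting subcode
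$G'$. The event $B_j:=\{\wt(X^j) \ge \tau s_j+\Delta s\}$ is determined by $X_{V_j}$.
We claim that $(B_j)$ is rare.

Given $U$, take $U^*$ as in Lemma~\ref{cond}. Call the position $(j,i)$ touched if
$Y_{j,i} \cap U^* \ne 0$. At most $2\Lambda\sz U$ positions are touched. Let $N_U$ be
the set of blocks with more than $\xi s$ touched positions. Then
$|N_U| \le (2\xi/\ell)\sz U \le \sz U$.

Let $F \subseteq [n] \setminus N_U$, and let $a$ be a value of $X_{U^*}$ such that
$E:=B_F \cap \{X_{U^*}=a\}$ is non-empty. Let $X'$ be uniform on $E$, and denote by
$p_{j,i}$ the probability that its symbol in position $(j,i)$ is non-zero. This symbol
lies in a subgroup of $\mA$ of order $|Y_{j,i}|$. If the position is untouched, then
$D_{j,i}$ is the relative entropy of the symbol with respect to the uniform
distribution on that subgroup. Under the latter, a non-zero symbol has probability at
most $\tau$. By Pinsker's inequality,
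\[
D_{j,i} \ge \frac2{\ln2}\,(p_{j,i}-\tau)_+^2\quad\text{for all untouched $(j,i)$.}
\]
If $j \in F$, then the $j$-th block of $X'$ always has at least $\tau s_j+\xi s$
non-zero untouched symbols. Hence the numbers $(p_{j,i}-\tau)_+$, taken over the
untouched positions of this block, add up to at least $\xi s$. By the Cauchy--Schwarz
inequality, $\sum_iD_{j,i} \ge 2\xi^2s/\ln2$. Lemma~\ref{cond} now gives
\[
\PP(B_F \mid X_{U^*}=a) \le \exp\big(-|F|\,\xi^2s/\Lambda\big)=\zeta^{|F|}.
\]
As $U \subseteq U^*$, averaging over $a$ proves the claim.

By assumption, $0$ is the only element of $G'$ that lies in no $B_j$.
Theorem~\ref{lll} therefore gives $\sz{G'} \le n/32$. Consequently
\[
\frac{\log|\mC|}n \le \frac\sigma\Lambda+\lambda+\frac1{32}
\le \frac{4\ell\log q}{\Delta^2}+\frac{\ell}{\ln2}
\le \frac{9\ell\log q}{2\Delta^2},
\]
where the last step uses $\Delta \le 1/2$ and $\log q \ge 1$. This is the desired
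bound.
\end{proof}

\subsection{Multiple Adversaries}

By shortening, we obtain the asymptotic Plotkin bound for all distances. In the next
statement, a block may represent one channel use, one adversary, or one adversary in
one channel use.

\begin{notation}
For an integer $s \ge 1$, we let $\rho(s):=12\,\big(s^2\ln(16s\log q)\big)^{1/3}$.
Note that $\rho(s)=o(s)$ for fixed $q$.
\end{notation}

\begin{theorem}\label{multi}
Let $0 \le u_1,\dots,u_n \le s$ and $d_1,\dots,d_n \ge 1$ be integers. Let
$\mC \subseteq \mA^{u_1} \times \cdots \times \mA^{u_n}$ be an additive code in which
every non-zero codeword $x$ has a block with $\wt(x^j) \ge d_j$. Then
\[
\log_q|\mC| \le \sum_{j=1}^n\Big(u_j-\frac{d_j}\tau\Big)_++n\,\rho(s).
\]
\end{theorem}

\begin{proof}
Let $\Delta:=(\ln(16s\log q)/s)^{1/3}$, so that $\rho(s)=12\Delta s$ and
$\Delta s \ge 1$. If $\Delta>1/2$, then $\rho(s)>s$ and there is nothing to prove.
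Otherwise set
\[
s_j:=\min\big\{u_j,\ \lfloor(d_j-\Delta s)_+/\tau\rfloor\big\}.
\]
Since $\tau \ge 1/2$, we have $u_j-s_j \le (u_j-d_j/\tau)_++3\Delta s$.

Consider the subcode whose words vanish outside the first $s_j$ positions of each
block $j$. Its index is at most $q^{\sum_j(u_j-s_j)}$. If one of its words has
$\wt(x^j) \ge d_j$, then $s_j \ge 1$, and so $d_j \ge \tau s_j+\Delta s$. By
Theorem~\ref{main}, the subcode has at most $q^{9n\Delta s}$ words. The result
follows.
\end{proof}

We conclude the section by locating the point where the rate vanishes.

\begin{corollary}\label{threshold}
Let $\mA=\F_q$ be fixed, and let $s \to \infty$ with $(2t+e)/s \to \delta$. Then
\[
\limsup_{s \to \infty}\frac{\Cadd(\HH_{t,e})}s \le \Big(1-\frac{q\,\delta}{q-1}\Big)_+ .
\]
Moreover, $\Cadd(\HH_{t,e})$ is $\Omega(s)$ if $\delta<1-1/q$, it is $o(s)$ if
$\delta=1-1/q$, and it is $O(\log s)$ if $\delta>1-1/q$. The same statements hold for
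$\F_q$-linear codes.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorems~\ref{main} and~\ref{multi}. If $\delta<1-1/q$,
then the Gilbert--Varshamov bound provides a linear code of length $s$, distance
$2t+e+1$ and dimension $\Omega(s)$.
\end{proof}

\begin{remark}
Let $q=2$, $e=0$ and $t=\lfloor ps \rfloor$. The linear zero-error rate is positive
exactly when $p<1/4$. Our bound $(1-4p)_+$ is below the sphere-packing bound $1-h(p)$
for all $0.16 \le p<1/2$.

The situation is quite different in the compound model of~\cite{RK}, where the
adversary must attack the same $t$ positions in every use. A Reed--Solomon code over a
large extension of $\F_2$ then achieves the Singleton bound $s-2t$. Thus, for
$1/4<p<1/2$, linear codes carry $\Omega(s)$ bits per use in the compound model and
$O(\log s)$ bits in the zero-error model. Over large fields the two capacities
coincide~\cite[Section~4.3]{RK}.
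\end{remark}

\section{Porting the Bound to Networks}\label{secnet}

In this section we apply Theorem~\ref{multi} to the zero-error capacity region of an
adversarial network over a fixed alphabet.

\subsection{The Additive Capacity Region}

We follow the model of~\cite[Section~5]{RK}. A network is a finite directed acyclic
multigraph with sources $S_i$, $i \in I$, and with a set of terminals. Each edge
carries a symbol of $\mA$. There are $L$ adversaries, acting on pairwise disjoint sets
of edges $\mU_1,\dots,\mU_L$. In every network use, the $\ell$-th adversary can change
up to $t_\ell$ symbols on its edges and erase up to $e_\ell$ of them.

In a scheme with $n$ uses, the source $S_i$ sends a word from a code $\mC_i$, and each
intermediate vertex applies a function to the symbols that it receives in the current
use. This function may vary from one use to the next. Every terminal must recover all
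the source words. The rate of $S_i$ is $\alpha_i=\frac1n\log_q|\mC_i|$.

\begin{definition}
A scheme is \textbf{additive} if all the codes $\mC_i$ are additive, and all the
vertex functions are group homomorphisms on erasure-free inputs. The \textbf{additive
zero-error capacity region} is the closure of the set of rate vectors of additive
schemes.
\end{definition}

This covers linear network coding combined with linear codes at the sources.

\subsection{A Plotkin-Type Cut-Set Bound}

\begin{theorem}\label{network}
Let $\emptyset \ne J \subseteq I$, and let $\mE'$ be a non-empty set of edges that
separates the sources $S_i$, $i \in J$, from a terminal $T$. Assume that no directed
path contains two edges of $\mE'$. Then every point of the additive zero-error
capacity region satisfies
\[
\sum_{i \in J}\alpha_i \le |\mE'|-\sum_{\ell=1}^L
\min\Big\{\frac q{q-1}(2t_\ell+e_\ell+1),\ |\mE' \cap \mU_\ell|\Big\}+L\,\rho(|\mE'|).
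\]
\end{theorem}

\begin{proof}
Fix an additive scheme with $n$ uses, and let the sources outside $J$ send zero. In
the absence of errors, the symbols on $\mE'$ define a homomorphism
$\pi:\prod_{i \in J}\mC_i \to (\mA^{\mE'})^n$. For each use and each $\ell$, regard the
symbols on $\mE' \cap \mU_\ell$ as a block, and set $d_\ell:=2t_\ell+e_\ell+1$.

Suppose that $x \ne 0$, that $\pi(x)$ vanishes outside these $nL$ blocks, and that its
weight in each block is less than the corresponding $d_\ell$. Altering one edge of
$\mE'$ does not affect the symbols sent on the others. Hence, by acting only on
$\mE'$, the adversaries can turn $\pi(x)$ and $\pi(0)$ into the same word. This word
determines what $T$ receives, so $T$ cannot distinguish $x$ from $0$, a contradiction.

It follows that $\pi$ is injective, and that Theorem~\ref{multi} applies to the words
in its image that vanish outside the blocks. These words form a subgroup of index at
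most $q^{nm}$, where $m=|\mE' \setminus \bigcup_\ell\mU_\ell|$. Dividing the resulting
bound by $n$ and passing to the closure completes the proof.
\end{proof}

The cut-set bound of~\cite[Section~7.2]{RK} has $2t_\ell+e_\ell$ as the first argument
of the minimum. For binary additive schemes and large cuts, Theorem~\ref{network}
doubles this term.

\section{Other Adversarial Models}\label{secother}

The method is not limited to the Hamming metric. In this section the input alphabet is
a finite abelian group $\mB$ of size $\sigma \ge 1$. We assume that two inputs have no
common output exactly when their difference lies in a given symmetric set
$\mD \subseteq \mB \setminus \{0\}$. The confusability graph $\mG$ is then a Cayley
graph. An additive code $\mC \subseteq \mB^n$ is good if and only if each non-zero
codeword has a component in $\mD$. Rates are now measured in bits.

\subsection{Channels with a Small Schrijver Number}

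Let $\mB=\F_2^\sigma$. The Schrijver number of $\mG$ is given by Delsarte's linear
program~\cite{Sch}. It is the least value of $f(0)$ over all functions
$f=1+\sum_{\chi \ne 1}c_\chi\chi$ with $c_\chi \ge 0$ and $f \le 0$ on $\mD$. Narang
and Tang~\cite{NT} showed that if this number is $k \ge 2$, then arbitrary codes have
rate $O(\log n\cdot\log^2k)$. For linear codes, the dependence on $n$ can be removed.

\begin{theorem}
Let $\mB=\F_2^\sigma$, and assume that $\mG$ has Schrijver number $k \ge 2$. Then
every good linear code $\mC \subseteq \mB^n$ satisfies
\[
\frac{\log|\mC|}n \le 144\,k^2\ln\big(16\lceil8k^2\sigma\rceil\big).
\]
\end{theorem}

\begin{proof}
Take an optimal $f$, and draw $s:=\lceil8k^2\sigma\rceil$ characters independently
with probabilities $c_\chi/(k-1)$. At a point of $\mD$, each of them has mean at most
$-1/k$. By Hoeffding's inequality, their average there exceeds $-1/(2k)$ with
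probability at most $\exp(-\sigma)$. Since $|\mD|<2^\sigma$, some choice of the
characters avoids this at every point of $\mD$. It defines a linear map
$\F_2^\sigma \to \F_2^s$ that sends $\mD$ to words of weight at least
$(1/2+1/(4k))s$. Applied to each component, this map is injective on $\mC$. We
conclude by Theorem~\ref{main} with $\Delta=1/(4k)$.
\end{proof}

\subsection{Channels with Few Distinguishable Differences}

\begin{theorem}\label{fewdiff}
Let $K \ge 0$ and $0<\eta<1$. Assume that $|\mD \cap Q| \le \eta|Q|$ for every
subgroup $Q \subseteq \mB$ of size at least $K$. Then every good additive code
$\mC \subseteq \mB^n$ satisfies
\[
\frac{\log|\mC|}n \le K+\Big(1+\frac{4\sigma}{\log(1/\eta)}\Big)\log(256\sigma^2).
\]
\end{theorem}

\begin{proof}
Let $V_j$ consist of the characters of $G:=\mC$ that depend only on the $j$-th
component. Apply Lemma~\ref{subcode} with $Y_j=V_j$ and
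$\Lambda:=\log(1/\eta)/(4\log(1/\zeta))$. In the resulting subcode $G'$, let
$B_j:=\{X^j \in \mD\}$. Either $B_j$ is empty, or $X^j$ ranges over a subgroup of
order $|V_j| \ge 2^K$. In both cases, at most $\eta|V_j|$ values of $X^j$ lie in
$\mD$.

Given $U$, take $U^*$ as in Lemma~\ref{cond}, and let
$N_U:=\{j : \sz{V_j \cap U^*}>\frac12\log(1/\eta)\}$. Then
$|N_U| \le \sz U/\log(1/\zeta) \le \sz U$. If $F \cap N_U=\emptyset$ and $X'$ is
uniform on $B_F \cap \{X_{U^*}=a\}$, then $D_j \ge \frac12\log(1/\eta)$ for all
$j \in F$. Thus $\PP(B_F \mid X_{U^*}=a) \le \zeta^{|F|}$, and $(B_j)$ is rare. By
Theorem~\ref{lll} we have $\sz{G'} \le n/32$. The statement follows, since
$\lambda+1/32 \le \log(256\sigma^2)$.
\end{proof}

\begin{example}
Fix $0<c<1$, and let $\mD$ contain each non-zero vector of $\F_2^\sigma$ independently
with probability $2^{-c\sigma}$. Set $K:=\lceil\sqrt{\sigma\log\sigma}\,\rceil$ and
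$m:=\lceil2K/c\rceil$. The probability that some $K$-dimensional subspace contains $m$
elements of $\mD$ is at most $2^{K\sigma}(2^{K-c\sigma})^m$, which tends to $0$. By
averaging over such subspaces, Theorem~\ref{fewdiff} applies with high probability,
with $\eta=m/(2^K-1)$. The linear zero-error capacity is therefore
$O(\sqrt{\sigma\log\sigma})$.

On the other hand, by Bernstein's inequality all non-trivial character sums over $\mD$
are $O(\sqrt{\sigma|\mD|})$ with high probability. Hence
$\log\vartheta(\mG) \ge (1-c)\sigma/2-o(\sigma)$ by~\cite[Theorem~6]{Lov}.
\end{example}

\section{Conclusions}\label{secconcl}

We have proved a local lemma for finite abelian groups, and used it to bound
zero-error codes uniformly in the number of channel uses. For additive codes over a
fixed alphabet, the results give:
\begin{itemize}
\item a logarithmic bound on the zero-error capacity beyond the Plotkin point, where
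the Lov\'asz and Haemers bounds are linear;
\item the exact error and erasure fractions for which the zero-error rate is positive,
over every finite field;
\item the asymptotic Plotkin bound for any number of adversaries, both for channels
and for network cuts that no path crosses twice.
\end{itemize}

The main open problem is whether Theorem~\ref{main} holds for arbitrary codes. Our
expansion rests on the identity~\eqref{commute}, which has no counterpart for a
general code, and in some Cayley graphs non-linear codes are much larger than linear
ones~\cite{GR}. For additive codes, we do not know whether the factor $\log s$ in
Theorem~\ref{main} is needed, or whether the Elias and linear programming bounds also
hold for the zero-error capacity.

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{known}]
The fractional Haemers bound is the infimum of $\mathrm{rk}(M)/k$ over all matrices
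$M$ made of $k \times k$ blocks $M_{xy}$, where $M_{xx}$ is the identity and
$M_{xy}=0$ whenever $\dH(x,y)>2t$. Using a polynomial familiar from proofs of
Kleitman's theorem~\cite{HKP}, define an integer matrix $N$ by
\[
N_{xy}:=\binom{\dH(x,y)/2-1}t\ \text{ if $\dH(x,y)$ is even},\qquad
N_{xy}:=0\ \text{ otherwise}.
\]
Then $N_{xx}=\pm1$, and $N_{xy}=0$ for $1 \le \dH(x,y) \le 2t$. On each of the two
parity classes, $N_{xy}$ is a polynomial of degree $t$ in $\dH(x,y)$. Hence
$\mathrm{rk}(N) \le 2\sum_{i \le t}\binom si$ over the rationals, and therefore over
every field. The block matrix $(N_{xy}M_{xy})$ is block diagonal and invertible, and it
is a submatrix of $N \otimes M$. Thus $k2^s \le \mathrm{rk}(N)\,\mathrm{rk}(M)$, which
proves the first part.

For the second part, recall that $\vartheta(\mG)\,\vartheta(\overline\mG)=2^s$, as
$\mG$ is vertex-transitive~\cite{Lov}. By averaging over translations and taking
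Fourier transforms, $\vartheta(\overline\mG)$ is the maximum of $P(0)$ over all
non-negative real polynomials $P$ on $\{0,1\}^s$ of degree at most $2t$ and mean $1$.
By~\cite{BCWZ}, the OR function can be approximated within $\eta$ by a polynomial of
degree $O(\sqrt{s\log(1/\eta)})$. So there is $c=c(p)>0$ such that, for large $s$,
some polynomial $Q$ of degree less than $s-2t$ satisfies $Q(0)=1$ and
$|Q(y)| \le 2^{-cs}$ for all $y \in \{0,1\}^s \setminus \{0\}$. Since $PQ$ has degree
less than $s$, we have $\sum_y(-1)^{\wt(y)}P(y)Q(y)=0$. Hence
$P(0) \le 2^{-cs}\cdot2^s$, and $\vartheta(\mG) \ge 2^{cs}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{BL}]
Let $f(U):=\sz U-H(X'_U)$. This function is non-decreasing, and $f(0)=0$. Size is
modular and entropy is submodular, so
$f(U)+f(V) \le f(U+V)+f(U \cap V)$.

Construct a chain $0=\Gamma_0 \subsetneq \cdots \subsetneq \Gamma_m=\Gamma$ by
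choosing $\Gamma_k \supsetneq \Gamma_{k-1}$ to maximize
\[
\mu_k:=\frac{f(\Gamma_k)-f(\Gamma_{k-1})}{\sz{\Gamma_k}-\sz{\Gamma_{k-1}}}.
\]
By maximality, $\mu_1 \ge \cdots \ge \mu_m \ge \mu_{m+1}:=0$. For every subgroup $Y$
we have
\[
f(Y \cap \Gamma_k)-f(Y \cap \Gamma_{k-1})
\le f\big((Y \cap \Gamma_k)+\Gamma_{k-1}\big)-f(\Gamma_{k-1})
\le \mu_k\big(\sz{Y \cap \Gamma_k}-\sz{Y \cap \Gamma_{k-1}}\big).
\]
Summation by parts gives $f(Y) \le \sum_k(\mu_k-\mu_{k+1})\sz{Y \cap \Gamma_k}$, with
equality for $Y=\Gamma$. Therefore
\[
\sum_if(Y_i) \le \sum_k(\mu_k-\mu_{k+1})\,\Lambda\sz{\Gamma_k}=\Lambda f(\Gamma),
\]
as claimed.
\end{proof}

\end{document}
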